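\documentclass[11pt]{amsart}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ncal}{\mathcal N}
\newcommand{\G}{\mathbb G}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\1}{\mathbf 1}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lmax}[1]{L_{#1}(\Ncal;\ell_\infty)}
\newcommand{\Lzero}[1]{L_{#1}(\Ncal;c_0)}
\newcommand{\Lconv}[1]{L_{#1}(\Ncal;c)}

\begin{document}

\title[The noncommutative ergodic theorem along the primes]
{A short proof of the noncommutative ergodic theorem along the primes}
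\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong and Wang proved that the averages along the primes of a
trace-preserving automorphism of a semifinite von Neumann algebra $\Ncal$
satisfy a maximal inequality on $L_p(\Ncal)$, $1<p<\infty$, and converge
bilaterally almost uniformly. We deduce this from the Junge--Xu theorem
for ordinary ergodic averages and Davenport's estimate for the M\"obius
function.

We cut the identity $\Lambda(n)=-\sum_{d\mid n}\mu(d)\log d$ into dyadic
ranges of $d$ and show that the resulting periodic weights have summable
maximal norms. This one estimate gives both the maximal inequality and
the convergence. No major-arc approximation, transference, sampling
principle or oscillation inequality is used. The proof applies to every
positive Dunford--Schwartz operator, and it gives convergence in the
sense of $L_p(\Ncal;c_0)$.
\end{abstract}

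\maketitle

\section{Introduction}

The pointwise ergodic theorem along the primes is due to Bourgain
\cite{BourgainApproach} and, in the whole range $p>1$, to Wierdl
\cite{Wierdl}. Averages along arithmetic sequences in von Neumann algebras
were taken up by Chen, Hong and Wang \cite{CHW}. Hong and Wang \cite{HW}
then extended the Bourgain--Wierdl theorem to trace-preserving
automorphisms, and Hong, Li, Ricard and Wang \cite{HLRW} treated
polynomial sequences, adapting the convergence argument of \cite{HW}.
The purpose of this paper is to give a simpler proof of the theorem of
Hong and Wang.

Throughout, $\tau$ is a normal semifinite faithful trace on a von Neumann
algebra $\Ncal$, and $T$ is a \emph{positive Dunford--Schwartz operator}.
This means that $T$ is a positive linear map of $L_1(\Ncal)+\Ncal$ which
is a contraction on $L_p(\Ncal)$ for all $1\le p\le\infty$. Every
trace-preserving automorphism is an example. Write $P_N$ for the set of
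primes up to $N$, and put
\[
  A_N:=\frac1{|P_N|}\sum_{n\in P_N}T^n,\qquad N\ge2 .
\]
The vector-valued spaces and the bilaterally almost uniform (b.a.u.)
convergence in the next statement are recalled in Section~\ref{sec:pre}.

\begin{theorem}\label{thm:main}
Let $1<p<\infty$ and $x\in L_p(\Ncal)$. Then
\[
  \bigl\|(A_Nx)_{N\ge2}\bigr\|_{\Lmax p}\le C_p\|x\|_p ,
\]
where $C_p$ depends on $p$ alone. Furthermore,
$(A_Nx-y)_{N\ge2}\in\Lzero p$ for some $y\in L_p(\Ncal)$. In particular,
$A_Nx\to y$ b.a.u.
\end{theorem}

When $T$ is a trace-preserving automorphism, this gives
\cite[Theorem~1.1]{HW}. By LaVictoire's commutative counterexample
\cite{LaVictoire}, one cannot take $p=1$.

As usual, the work is done for weighted averages. Let $\Lambda$ be the von
Mangoldt function, and set
\[
  B_N:=\frac1N\sum_{n=1}^N\Lambda(n)T^n,
  \qquad
  \G:=\bigl\{\lfloor2^{\sqrt k}\rfloor:k=1,2,\dots\bigr\}.
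\]
It will be enough to control $B_N$ along the fixed grid $\G$.

\begin{theorem}\label{thm:weighted}
Let $1<p<\infty$ and $x\in L_p(\Ncal)$. Then
\[
  \bigl\|(B_Nx)_{N\in\G}\bigr\|_{\Lmax p}\le C_p\|x\|_p ,
\]
and $(B_Nx-y)_{N\in\G}\in\Lzero p$ for some $y\in L_p(\Ncal)$.
\end{theorem}

The proof in \cite{HW} has two parts. For the maximal inequality, the
problem is transferred to $\Z$, the kernel is replaced by Wierdl's
major-arc approximation, and the resulting multipliers are compared with
multipliers on $\R$ through a noncommutative sampling principle. For
convergence, an oscillation inequality is proved by means of an
operator-valued Sobolev inequality, and is followed by an argument by
contradiction and the Banach principle.

We start instead from the exact decomposition
\[
  \Lambda=\sum_{j\ge1}w_j,
  \qquad
  w_j(n):=-\sum_{\substack{d\mid n\\ 2^{j-1}<d\le2^j}}\mu(d)\log d .
\]
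An average with weight $w_j$ is a finite linear combination of ordinary
ergodic averages of the powers $T^d$. By the theorem of Junge and Xu
\cite{JX}, these averages converge, and their maximal norm on $L_p$ is
$O(j)$. Our one real task is to show that on $L_2$ this norm is
$O(j^{-K})$ for every $K$. After interpolation the series over $j$
converges absolutely in $\Lmax p$, so its sum inherits both the maximal
inequality and the convergence from its terms.

Besides the prime number theorem, the arithmetic input is Davenport's
bound \eqref{eq:davenport} for a scalar exponential sum. Like the
approximation of Wierdl quoted in \cite{HW}, it rests on the work of
Siegel, Walfisz and Vinogradov. Thus the depth of the number theory is
unchanged, and what we shorten is the passage from there to the ergodic
theorem.

Several ideas below are borrowed. Splitting the divisor sum for $\Lambda$
and treating the large divisors by cancellation in $\mu$ is a known device
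in additive number theory; see \cite[Chapter~19]{IK} and
\cite[Section~12]{GT}. Cuny and Weber \cite[Section~3]{CW} reduced ergodic
averages with weights $\sum_{d\mid n}g(d)$ to averages of the powers of
the transformation, under the condition $\sum_d|g(d)|/d<\infty$. That
condition fails for $g=-\mu\log$, and our $L_2$ estimate takes its place.
They also used Davenport's bound on a subexponential grid to treat the
weight $\mu$ \cite[Section~2]{CW}. Separating small from large scales, and
interpolating a decaying $L_2$ bound with a slowly growing $L_p$ bound,
are part of Bourgain's method \cite{BourgainArithmetic}. The use of
orthogonality between different denominators, followed by the
Cauchy--Schwarz inequality, is taken from \cite[Section~3.1]{HW}; see also
\cite{Wierdl}. Other periodic models of $\Lambda$ have been used in
ergodic theory, for instance in \cite{KMTT}.

Section~\ref{sec:pre} states the results that we quote. The two assertions
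of Theorem~\ref{thm:weighted} are proved in Sections~\ref{sec:max}
and~\ref{sec:bau}, and Theorem~\ref{thm:main} is deduced in
Section~\ref{sec:unweighted}.

\medskip
\noindent{\bf Notation.}
We put $\e(\xi):=\exp(2\pi i\xi)$. The constant implied by $\lesssim$
depends only on the parameters shown as subscripts. In particular, it
never depends on $\Ncal$, $T$, $x$ or $j$.

\section{Preliminaries}\label{sec:pre}

\subsection{Maximal norms}

Let $1\le p\le\infty$. The Banach space $\Lmax p$ of Pisier and Junge
consists of the sequences that factor as $x_n=az_nb$, with
$a,b\in L_{2p}(\Ncal)$ and $(z_n)$ bounded in $\Ncal$. Its norm is the
infimum of $\|a\|_{2p}\sup_n\|z_n\|_\infty\|b\|_{2p}$ over these
factorizations. We use the following standard properties; see
\cite[Section~2]{JX}.

\begin{enumerate}[label=\textup{(M\arabic*)},leftmargin=3.2em,itemsep=2pt]
\item\label{M1}
One has $\sup_n\|x_n\|_p\le\|(x_n)\|_{\Lmax p}\le\sum_n\|x_n\|_p$. The
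first inequality is an equality for constant sequences, and for
$p=\infty$.
\item\label{M2}
The norm does not increase if terms are deleted, repeated, or multiplied
by scalars of modulus at most $1$.
\item\label{M3}
If $0\le x_n\le y_n$ for all $n$, then
$\|(x_n)\|_{\Lmax p}\le\|(y_n)\|_{\Lmax p}$.
\item\label{M4}
Let $1\le p_0,p_1\le\infty$, $0<\theta<1$ and
$1/p=(1-\theta)/p_0+\theta/p_1$. If a linear map has norm at most $C_i$
from $L_{p_i}(\Ncal)$ to $\Lmax{p_i}$ for $i=0,1$, then it has norm at
most $C_0^{1-\theta}C_1^\theta$ from $L_p(\Ncal)$ to $\Lmax p$.
\end{enumerate}

\subsection{Convergent sequences}\label{subsec:c}

Let $p<\infty$. We say that $x_n\to y$ b.a.u.\ if there are projections
$f\in\Ncal$, with $\tau(1-f)$ arbitrarily small, for which
$\|f(x_n-y)f\|_\infty\to0$. The sequences having a factorization
$x_n=az_nb$ as above with $\|z_n\|_\infty\to0$ form the space $\Lzero p$.
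It is the closure of the finitely supported sequences in $\Lmax p$, and
its elements tend to $0$ in $L_p$ and b.a.u.; see \cite[Section~6]{JX},
in particular Lemma~6.2 there.

Let $\Lconv p$ be the space of sequences $(x_n)$ such that
$(x_n-y)\in\Lzero p$ for some $y\in L_p(\Ncal)$. \emph{This space is
closed in $\Lmax p$.} Indeed, suppose that $X^{(i)}\to X$ in $\Lmax p$ and
$X^{(i)}-y_i\in\Lzero p$. By \ref{M1},
$\|y_i-y_l\|_p\le\|X^{(i)}-X^{(l)}\|_{\Lmax p}$. So $y_i$ tends to some
$y$, and $X-y=\lim_i(X^{(i)}-y_i)$ lies in $\Lzero p$.

\subsection{Ordinary ergodic averages}

We quote the noncommutative Dunford--Schwartz theorem.

\begin{theorem}[{\cite[Theorems~4.1 and~6.3]{JX}}]\label{thm:JX}
Let $S$ be a positive Dunford--Schwartz operator, $1<p<\infty$ and
$x\in L_p(\Ncal)$. Then $\bigl(\frac1m\sum_{k=1}^mS^kx\bigr)_{m\ge1}$
belongs to $\Lconv p$, and its norm in $\Lmax p$ is at most $C_p\|x\|_p$,
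where $C_p$ depends only on $p$.
\end{theorem}

For a scalar weight $w=(w(n))_{n\ge1}$, define
\[
  M_N[w]:=\frac1N\sum_{n=1}^Nw(n)T^n,
  \qquad
  \|w\|_{*,p}:=\sup_{\|x\|_p\le1}
  \bigl\|(M_N[w]x)_{N\in\G}\bigr\|_{\Lmax p}.
\]
Let $u_d(n):=d$ if $d\mid n$, and $u_d(n):=0$ otherwise. Then $M_N[u_d]=0$
for $N<d$, while for $N\ge d$
\[
  M_N[u_d]=\frac{dm}N\cdot\frac1m\sum_{k=1}^mT^{dk},
  \qquad m=\lfloor N/d\rfloor .
\]
The factor $dm/N$ is at most $1$ and tends to $1$. Hence
Theorem~\ref{thm:JX} for $S=T^d$ gives
\begin{equation}\label{eq:ud}
  (M_N[u_d]x)_{N\ge1}\in\Lconv p,
  \qquad
  \bigl\|(M_N[u_d]x)_{N\ge1}\bigr\|_{\Lmax p}\le C_p\|x\|_p
\end{equation}
for $1<p<\infty$, with a constant that does not depend on $d$.

Since $T$ is a contraction of the Hilbert space $L_2(\Ncal)$, von
Neumann's inequality \cite{vN} states that, for every polynomial $\phi$,
\begin{equation}\label{eq:vN}
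  \|\phi(T)x\|_2\le\sup_{\xi\in\R}|\phi(\e(\xi))|\,\|x\|_2 .
\end{equation}
For an automorphism, $T$ is unitary and \eqref{eq:vN} is just the spectral
theorem.

\subsection{Number-theoretic estimates}

Let $\mu$ be the M\"obius function. We need the elementary identity
\cite[Theorem~2.11]{Apostol}
\begin{equation}\label{eq:mobius}
  \Lambda(n)=-\sum_{d\mid n}\mu(d)\log d ,
\end{equation}
and the prime number theorem in its three usual forms
\cite[Chapters~4 and~13]{Apostol}:
\begin{equation}\label{eq:PNT}
  |P_N|\log N\sim\sum_{n\in P_N}\log n\sim\sum_{n\le N}\Lambda(n)\sim N .
\end{equation}
Davenport's estimate (\cite{Davenport}; see also
\cite[Theorem~13.10]{IK}) states that, for every $K>0$,
\begin{equation}\label{eq:davenport}
  \sup_{\alpha\in\R}\Bigl|\sum_{d\le t}\mu(d)\e(d\alpha)\Bigr|
  \lesssim_K\frac t{(\log2t)^K},\qquad t\ge1 .
\end{equation}

Finally, let $N^+$ be the least element of $\G$ with $N^+\ge N$. It is
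immediate from the definition of $\G$ that
\begin{equation}\label{eq:grid}
  |\G\cap[1,2^m]|\le(m+1)^2\quad(m\ge1),
  \qquad
  \sum_{N\in\G}N^{-1/2}<\infty,
  \qquad
  \lim_{N\to\infty}\frac{N^+}N=1 .
\end{equation}

\section{Maximal inequality for the von Mangoldt averages}\label{sec:max}

For $j\ge1$, let $I_j$ be the set of integers in $(2^{j-1},2^j]$. The
weights from the introduction can be written as
\begin{equation}\label{eq:wj}
  w_j=\sum_{d\in I_j}b_du_d,
  \qquad
  b_d:=-\frac{\mu(d)\log d}d,
  \qquad
  |b_d|\le\frac{2j}{2^j}\quad(d\in I_j).
\end{equation}
By \eqref{eq:mobius} we have $B_N=\sum_{j\ge1}M_N[w_j]$, and for each $N$
only finitely many terms are nonzero. The main estimate of the paper is
the following.

\begin{proposition}\label{prop:key}
For every $K>0$ and $j\ge1$, we have $\|w_j\|_{*,2}\lesssim_Kj^{-K}$.
\end{proposition}

Before proving it, we derive the maximal inequality.

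\begin{proof}[Proof of the maximal inequality in
Theorem~\ref{thm:weighted}]
By \eqref{eq:wj}, $\sum_{d\in I_j}|b_d|\le j$. So \eqref{eq:ud} gives
$\|w_j\|_{*,p_0}\lesssim_{p_0}j$ for every $1<p_0<\infty$. If $p\ne2$,
choose $p_0\in(1,\infty)$ and $\theta\in(0,1)$ with
$1/p=(1-\theta)/p_0+\theta/2$. By \ref{M4} and
Proposition~\ref{prop:key},
$\|w_j\|_{*,p}\lesssim_{p,K}j^{1-\theta-K\theta}$. Taking $K=3/\theta$, we
get
\[
  \|w_j\|_{*,p}\lesssim_pj^{-2}.
\]
For $p=2$ this is the proposition itself. Therefore
\begin{equation}\label{eq:series}
  (B_Nx)_{N\in\G}=\sum_{j\ge1}(M_N[w_j]x)_{N\in\G},
\end{equation}
where the series converges absolutely in $\Lmax p$ and its sum has norm
$\lesssim_p\|x\|_p$.
\end{proof}

We turn to Proposition~\ref{prop:key}. Until the end of this section, $j$
is fixed and $D:=2^j$.

\subsection{Exponential sums and Ramanujan coefficients}

Put
\[
  \delta_j:=\sup_{N\ge1}\,\sup_{\xi\in\R}
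  \Bigl|\frac1N\sum_{n=1}^Nw_j(n)\e(n\xi)\Bigr| .
\]

\begin{lemma}\label{lem:delta}
For every $K>0$, we have $\delta_j\lesssim_Kj^{-K}$.
\end{lemma}

\begin{proof}
By \eqref{eq:davenport} with exponent $K+1$ and partial summation,
\[
  \Bigl|\sum_{D/2<d\le t}\mu(d)(\log d)\e(d\alpha)\Bigr|\lesssim_KDj^{-K},
  \qquad D/2\le t\le D,\quad\alpha\in\R .
\]
Writing $n=dm$, we have
\[
  \sum_{n=1}^Nw_j(n)\e(n\xi)
  =-\sum_{1\le m\le2N/D}\ \sum_{D/2<d\le\min(D,N/m)}
  \mu(d)(\log d)\e(dm\xi).
\]
There are at most $2N/D$ inner sums, and each has modulus
$\lesssim_KDj^{-K}$.
\end{proof}

Next we expand $w_j$ in the Ramanujan sums
\[
  r_q(n):=\sum_{\substack{1\le a\le q\\(a,q)=1}}\e(an/q).
\]
Note that $r_q$ has period $q$ and $|r_q|\le q$. Reducing the fractions in
$u_d(n)=\sum_{a=1}^d\e(an/d)$ to lowest terms gives
$u_d=\sum_{q\mid d}r_q$. Hence
\begin{equation}\label{eq:ramanujan}
  w_j=\sum_{q=1}^Dc_qr_q,
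  \qquad
  c_q:=\sum_{d\in I_j,\ q\mid d}b_d .
\end{equation}

\begin{lemma}\label{lem:coeff}
We have $|c_q|\le\delta_j$ for $1\le q\le D$, and
$\sum_{q=1}^D|c_q|^2\lesssim(j^3\delta_j)^{1/2}$.
\end{lemma}

\begin{proof}
As $N\to\infty$, the mean $\frac1N\sum_{n=1}^Nu_d(n)\e(n/q)$ tends to $1$
if $q\mid d$, and to $0$ otherwise. So
$c_q=\lim_N\frac1N\sum_{n=1}^Nw_j(n)\e(n/q)$, whence $|c_q|\le\delta_j$.
Since $I_j$ contains at most $D/q$ multiples of $q$, \eqref{eq:wj} also
gives $|c_q|\le2j/q$. Thus $|c_q|^2\le\delta_j^{1/2}(2j/q)^{3/2}$, and we
sum over $q$.
\end{proof}

\subsection{Factorization of long averages}

A long average with weight $r_q$ is, up to boundary terms, an ordinary
average of $T^q$ applied to one fixed short average. Moreover, the short
averages belonging to different $q$ are almost orthogonal; this is a crude
form of the large sieve inequality. To be precise, put
\[
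  L:=D^4,\qquad \Pi_q:=M_{qL}[r_q],\qquad 1\le q\le D .
\]

\begin{lemma}\label{lem:factor}
Let $x\in L_2(\Ncal)$. Then
\begin{equation}\label{eq:factor}
  \bigl\|M_N[r_q]x-M_N[u_q]\Pi_qx\bigr\|_2\le\frac{2D^6}N\|x\|_2,
  \qquad N\ge1,\quad1\le q\le D,
\end{equation}
and
\begin{equation}\label{eq:bessel}
  \sum_{q=1}^D\|\Pi_qx\|_2^2\le4\|x\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $h(n)$ be the number of multiples $m$ of $q$ with $1\le m\le N$ and
$n-qL\le m<n$. Since $r_q(n-m)=r_q(n)$ for these $m$, multiplying out
gives
\[
  M_N[u_q]\Pi_q=\frac1N\sum_{n\ge1}\frac{h(n)}L\,r_q(n)T^n .
\]
We always have $0\le h(n)\le L$. Also $h(n)=L$ if $qL<n\le N$, and
$h(n)=0$ if $n>N+qL$. So the coefficients above differ from those of
$M_N[r_q]$ for at most $2qL$ values of $n$, each time by at most $q/N$.
As $2q^2L\le2D^6$, this proves \eqref{eq:factor}.

For \eqref{eq:bessel}, write $\Pi_q=\phi_q(T)$ with
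$\phi_q(z)=\frac1{qL}\sum_{n=1}^{qL}r_q(n)z^n$. Let $\mathcal F$ be the
set of reduced fractions in $(0,1]$ with denominator at most $D$. Summing
geometric series, we find
\[
  \sum_{q=1}^D|\phi_q(\e(\xi))|
  \le\sum_{\rho\in\mathcal F}
  \min\Bigl\{1,\frac1{2L\dist(\xi+\rho,\Z)}\Bigr\}.
\]
The set $\mathcal F$ has at most $D^2$ elements, and they are
$D^{-2}$-separated modulo $1$. Hence $\dist(\xi+\rho,\Z)\ge1/(2D^2)$ for
all $\rho\in\mathcal F$ with at most one exception, and the last sum is at
most $1+D^2\cdot D^2/L=2$. By \eqref{eq:vN},
$\|\sum_q\varepsilon_q\Pi_qx\|_2^2\le4\|x\|_2^2$ for every choice of signs
$\varepsilon_q=\pm1$. Averaging over the signs gives \eqref{eq:bessel}.
\end{proof}

\subsection{The \texorpdfstring{$L_2$}{L2} estimate}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Let $\|x\|_2\le1$. We split $\G$ at $D^{14}$.

By \eqref{eq:vN}, $\|M_N[w_j]x\|_2\le\delta_j$ for every $N$. By
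\eqref{eq:grid}, at most $(14j+1)^2$ elements of $\G$ satisfy
$N\le D^{14}$. So \ref{M1} gives
\begin{equation}\label{eq:small}
  \bigl\|(M_N[w_j]x)_{N\in\G,\,N\le D^{14}}\bigr\|_{\Lmax2}
  \lesssim j^2\delta_j .
\end{equation}

For $N>D^{14}$, it follows from \eqref{eq:ramanujan}, \eqref{eq:factor}
and $|c_q|\le\delta_j$ that
\[
  M_N[w_j]x=\sum_{q=1}^Dc_qM_N[u_q]\Pi_qx+z_N,
  \qquad
  \|z_N\|_2\le\frac{2D^7\delta_j}N\le2\delta_jN^{-1/2}.
\]
We apply the maximal inequality \eqref{eq:ud} to each element $\Pi_qx$,
and \ref{M1} and \eqref{eq:grid} to the errors $z_N$. This yields
\begin{equation}\label{eq:large}
  \bigl\|(M_N[w_j]x)_{N\in\G,\,N>D^{14}}\bigr\|_{\Lmax2}
  \lesssim\sum_{q=1}^D|c_q|\,\|\Pi_qx\|_2+\delta_j
  \lesssim(j^3\delta_j)^{1/4}+\delta_j ,
\end{equation}
where the second step uses the Cauchy--Schwarz inequality,
Lemma~\ref{lem:coeff} and \eqref{eq:bessel}.

Adding \eqref{eq:small} and \eqref{eq:large}, we obtain
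$\|w_j\|_{*,2}\lesssim j^2\delta_j+(j^3\delta_j)^{1/4}$. By
Lemma~\ref{lem:delta} with exponent $4K+3$, this is $\lesssim_Kj^{-K}$.
\end{proof}

\section{Convergence of the von Mangoldt averages}\label{sec:bau}

The convergence requires no further estimate.

\begin{proof}[End of the proof of Theorem~\ref{thm:weighted}]
Each $w_j$ is a finite linear combination of the weights $u_d$. By
\eqref{eq:ud}, every term of the series \eqref{eq:series} therefore lies
in $\Lconv p$. The series converges in $\Lmax p$, and $\Lconv p$ is closed
by Section~\ref{subsec:c}. Hence $(B_Nx)_{N\in\G}\in\Lconv p$.
\end{proof}

\begin{remark}
The series also identifies the limit. If $F_dx$ denotes the limit of the
ordinary ergodic averages of $x$ under $T^d$, then
\[
  y=-\sum_{j\ge1}\Bigl(\sum_{d\in I_j}\frac{\mu(d)\log d}d\,F_dx\Bigr),
\]
and the sum over $j$ converges absolutely in $L_p(\Ncal)$.
\end{remark}

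\section{From the von Mangoldt averages to the prime averages}
\label{sec:unweighted}

We now prove Theorem~\ref{thm:main}. Comparing $A_N$ directly with
$B_{N^+}$ removes the weight and the restriction to $\G$ in one step.

\subsection{The maximal inequality}

A prime $n>\sqrt N$ satisfies $1\le2\Lambda(n)/\log N$. So, for
$x\in L_p(\Ncal)_+$ and $N\ge2$,
\[
  0\le A_Nx\le
  \frac{\sqrt N}{|P_N|}\,M_{\lfloor\sqrt N\rfloor}[u_1]x
  +\frac{2N^+}{|P_N|\log N}\,B_{N^+}x .
\]
Both scalar factors are bounded, by \eqref{eq:PNT} and \eqref{eq:grid}.
Now \ref{M2}, \ref{M3}, \eqref{eq:ud} and Theorem~\ref{thm:weighted} give
\begin{equation}\label{eq:Amax}
  \bigl\|(A_Nx)_{N\ge2}\bigr\|_{\Lmax p}\lesssim_p\|x\|_p,
  \qquad1<p<\infty .
\end{equation}
A general $x$ equals $x_1-x_2+i(x_3-x_4)$ with $x_k\ge0$ and
$\|x_k\|_p\le\|x\|_p$, so \eqref{eq:Amax} holds on all of $L_p(\Ncal)$.

\subsection{Convergence}

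We use the familiar fact (compare \cite[Lemma~1]{FHK}) that the weighted
and unweighted kernels are close in $\ell_1$. Let $\alpha_N(n)$ and
$\beta_N(n)$ be the coefficients of $T^n$ in the definitions of $A_N$ and
$B_{N^+}$. Both are at least
\[
  \kappa_N(n):=\frac{\1_{P_N}(n)\log n}{\max\{N^+,\,|P_N|\log N\}} .
\]
By \eqref{eq:PNT} and \eqref{eq:grid}, the sums over $n$ of $\alpha_N$,
$\beta_N$ and $\kappa_N$ all tend to $1$. Therefore
\[
  \eta_N:=\sum_n|\alpha_N(n)-\beta_N(n)|
  \le\sum_n\bigl(\alpha_N(n)+\beta_N(n)-2\kappa_N(n)\bigr)
  \longrightarrow0 .
\]

Fix $1<p_0<p$. For $m\ge2$, consider the linear map
$x\mapsto(A_Nx-B_{N^+}x)_{N\ge m}$. From $\Ncal$ to $\Lmax\infty$ its norm
is at most $\sup_{N\ge m}\eta_N$. From $L_{p_0}(\Ncal)$ to $\Lmax{p_0}$ it
is bounded uniformly in $m$, by \eqref{eq:Amax},
Theorem~\ref{thm:weighted} and \ref{M2}. Hence \ref{M4} gives, for every
$x\in L_p(\Ncal)$,
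\[
  \bigl\|(A_Nx-B_{N^+}x)_{N\ge m}\bigr\|_{\Lmax p}
  \lesssim_{p,p_0}\Bigl(\sup_{N\ge m}\eta_N\Bigr)^{1-p_0/p}\|x\|_p
  \longrightarrow0\qquad(m\to\infty).
\]
Thus $(A_Nx-B_{N^+}x)_{N\ge2}$ is the limit of its finite truncations, and
so belongs to $\Lzero p$.

Let $y$ be given by Theorem~\ref{thm:weighted}. Since $N^+\to\infty$, the
factorization defining $\Lzero p$ shows that $(B_{N^+}x-y)_{N\ge2}$ lies
in that space too. Adding the two sequences, we get
$(A_Nx-y)_{N\ge2}\in\Lzero p$, and hence $A_Nx\to y$ b.a.u. This proves
Theorem~\ref{thm:main}.\qed

\begin{remark}
The averages $\frac1N\sum_{n\in P_N}(\log n)T^n$, $N\ge2$, are dominated
by $(N^+/N)B_{N^+}$ on positive elements. Their coefficients are at least
$\kappa_N(n)$ and have sum tending to $1$. So this section applies to them
as well, with the same limit $y$, and recovers \cite[Theorem~1.2]{HW}.
\end{remark}

\end{document}
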